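\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\bar}{\overline}
\newcommand{\kk}{\Bbbk}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\undw}{{\underline{w}}}
\newcommand{\undu}{{\underline{u}}}
\newcommand{\undv}{{\underline{v}}}
\newcommand{\undc}{{\underline{c}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
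\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}

\title{The Hom formula for Soergel modules and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Patimo proved a Hom formula for Soergel modules, regarded as modules over the structure algebra, for balanced realizations over a field which satisfy the GKM condition. We remove these hypotheses and allow arbitrary base change. We then show that the formula is optimal: the structure algebra is the graded center of the category of Soergel modules, and over a field the formula fails for each of its proper graded subalgebras.

We also classify the realizations over a field for which the formula holds over the polynomial ring, and prove that they are exactly those for which a question of Soergel from 2007 has a positive answer. The only infinite irreducible cases are the infinite dihedral group and generic deformations of affine type $A$.
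\end{abstract}

\section*{Introduction}

Fix a Coxeter system $(W,S)$ of finite rank and a realization $V$ over a ring $\kk$, and put $R=\Sym(V)$. Each Soergel bimodule $B$ gives a \emph{Soergel module} $\bar B=\kk\otimes_RB$, on which $R$ still acts from the right. For a finite group with its real reflection representation, Soergel showed (see \cite[Proposition 1.10]{Ric}) that the natural map is an isomorphism
\begin{equation}\label{naive}
\kk\otimes_R\Hom^\bullet(B,B')\xrightarrow{\ \sim\ }\Hom_R(\bar B,\bar B').
\end{equation}

Patimo \cite{Pat} found that \eqref{naive} fails in type $\tilde A_2$ and for the universal Coxeter group of rank three. He also showed that it becomes true when $R$ is replaced by $\bar Z=\kk\otimes_RZ$, where $Z$ is the structure algebra of $W$. His theorem assumes that $\kk$ is a field and that $V$ is balanced and satisfies the GKM condition, meaning that distinct reflections have non-proportional roots. This excludes, for instance, every infinite Coxeter group over a finite field. For Kac--Moody flag varieties there are geometric versions of the formula, due to Ginzburg \cite{Gin} in characteristic zero and to Achar and Rider \cite[Theorem 4.1]{AR} in general.

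We take $Z$ to be the dual nil-Hecke ring of Kostant and Kumar \cite{KK}, whose modules were studied for real reflection representations by Dyer \cite{Dye}. It agrees with the structure algebra under the assumptions of \cite{Pat}. We require of $V$ only the conditions under which Abe \cite{Abe21,Abe24} constructs the category of Soergel bimodules (Definition~\ref{real}).

\begin{introthm}[Hom formula]\label{A}
Let $V$ be a realization over a noetherian domain $\kk$ and let $B,B'$ be Soergel bimodules. For every commutative $R$-algebra $A$, the natural map
\[A\otimes_R\Hom^\bullet(B,B')\longrightarrow\Hom_{A\otimes_RZ}(A\otimes_RB,A\otimes_RB')\]
is an isomorphism. In particular, $\kk\otimes_R\Hom^\bullet(B,B')\cong\Hom_{\bar Z}(\bar B,\bar B')$.
\end{introthm}

As in the proofs of Soergel and Patimo, we reduce by adjunction to a statement about the support filtration.

One may ask whether a smaller algebra would do. For a finite real reflection group this is settled by the Soergel module of the longest element, which is free of rank one over $\bar Z$. An infinite group has no free Soergel module, but we find a substitute. Let $\undc$ be a word containing each simple reflection once. Then the Bott--Samelson module $F_N=\bar{\BS(\undc^N)}$ is free over $\bar Z$ in degrees at most $2N$ (Theorem~\ref{free}). This leads to a converse of Theorem~\ref{A}.

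\begin{introthm}\label{B}
The graded center of the category of Soergel modules is $\bar Z$.

If $\kk$ is a field and $Z'\subset\bar Z$ is a graded subalgebra which differs from $\bar Z$ in some degree at most $2N$, then there is a $Z'$-linear map $F_N\to\kk$ which is not $\bar Z$-linear. Hence the Hom formula holds over $Z'$ if and only if $Z'=\bar Z$.
\end{introthm}

The validity of \eqref{naive} is related to a question of Soergel \cite[Bemerkung 6.8]{Soe}. Let $\Gr(x)\subset V^*\times V^*$ be the graph of $x\in W$, and let $p_y$ be the product of the inversion roots of $y$. Consider the function $c_y$ on $\bigcup_{x\le y}\Gr(x)$ which is $p_y$ on $\Gr(y)$ and zero on the other graphs. Soergel asked whether $c_y$ is always regular when $W$ is infinite. A negative answer for the two groups mentioned above is given in \cite{Pat}. We determine the answer in all cases.

\begin{introthm}\label{C}
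For a realization $V$ over a field, the following are equivalent.
\begin{enumerate}
\item[(1)] The formula \eqref{naive} holds for all Soergel bimodules $B,B'$.
\item[(2)] The characteristic map $R\to\bar Z$ is surjective.
\item[(3)] Soergel's function $c_y$ is regular for every $y\in W$.
\item[(4)] The simple coroots are linearly independent, and each irreducible component $W_I$ of $W$ is of one of the following kinds:
\begin{enumerate}
\item[(a)] it is finite, with longest element $w_I$, and $1\in\partial_{w_I}(R)$;
\item[(b)] it is infinite dihedral and acts faithfully on $V$;
\item[(c)] it has type $\tilde A_{n-1}$ with $n\ge3$, and $\zeta=\prod_{i\in\mathbb Z/n}\bigl(-\alpha_{i+1}^\vee(\alpha_i)\bigr)$ is not a root of unity.
\end{enumerate}
\end{enumerate}
\end{introthm}

The condition in (a) is automatic in characteristic zero (Remark~\ref{char0}), and $\zeta=1$ for balanced realizations. So for the usual faithful real realization with independent coroots, the four statements hold exactly when every component of $W$ is finite or infinite dihedral. Case (c) is the deformed realization introduced by Elias \cite{Eli} for the quantum Satake equivalence (see also \cite{ET}). It provides infinite irreducible groups of every rank $n\geq 3$ for which \eqref{naive} holds and Soergel's question has a positive answer.

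\section{Background and notation}

Let $\kk$ be a noetherian domain. We denote the identity of $W$ by $e$ and the Bruhat order by $\le$. For $s\in S$ put
\[\pi_s^0(x)=\min(x,xs),\qquad \pi_s^1(x)=\max(x,xs).\]
Both maps preserve the Bruhat order, by the lifting property \cite[Proposition 2.2.7]{BB}.

\begin{definition}\label{real}
A \emph{realization} is a representation of $W$ on a free $\kk$-module $V$ of finite rank, with elements $\alpha_s\in V$ and $\alpha_s^\vee\in V^*$ for $s\in S$, such that:
\begin{itemize}
\item $\alpha_s^\vee(\alpha_s)=2$ and $s(v)=v-\alpha_s^\vee(v)\alpha_s$;
\item the maps $\alpha_s^\vee\colon V\to\kk$ and $\alpha_s\colon V^*\to\kk$ are surjective;
\item if $s\neq t$ and $st$ has finite order $m$, the two-colored quantum binomial coefficients $\genfrac{[}{]}{0pt}{}{m}{j}$ in $X=-\alpha_s^\vee(\alpha_t)$ and $Y=-\alpha_t^\vee(\alpha_s)$ vanish for $0<j<m$, in both colors.
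\end{itemize}
\end{definition}

The last condition is \cite[Assumption 1.1]{Abe24}. It holds for the realizations of \cite{Pat} (see \S1 there). For $m=2$ it says $X=Y=0$, and for $m=3,4,6$ it says $XY=1,2,3$ respectively. Indeed, with $u=XY$ and $u'=u^2-3u+1$, the coefficients are, up to exchanging $X$ and $Y$,
\begin{align*}
m=3:&\quad u-1,\\
m=4:&\quad X(u-2),\quad (u-1)(u-2),\\
m=6:&\quad X(u-1)(u-3),\quad (u-1)(u-3)u',\quad X(u-2)(u-3)u'.
\end{align*}

Grade $R=\Sym(V)$ by $\deg V=2$ and let $Q$ be its field of fractions. A \emph{root} is an element $x(\alpha_s)$ with $x\in W$. The Demazure operators are $\partial_sf=(f-s(f))/\alpha_s$. Choose $\varpi_s\in V$ with $\alpha_s^\vee(\varpi_s)=1$, so that $R=R^s\oplus R^s\varpi_s$. In graded ranks, the variable $q$ stands for a generator of degree $2$.

Put $\theta_sM=M\otimes_{R^s}R$. The Bott--Samelson bimodules are defined by $\BS(\emptyset)=R$ and $\BS(\undw s)=\theta_s\BS(\undw)$. We omit the customary shift, so $1^\otimes=1\otimes\dots\otimes1$ has degree $0$. Each such bimodule $B$ carries a decomposition $B_Q:=Q\otimes_RB=\bigoplus_{x\in W}B_Q^x$, and we write $b_x$ for the components of $b$. The bimodule $R$ is concentrated at $e$, and
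\begin{equation}\label{comp}
(\theta_sM)_Q^x=M_Q^x\oplus M_Q^{xs},\qquad (m\otimes f)_x=x(f)\,(m_x,m_{xs}).
\end{equation}
Following Abe, morphisms are bimodule maps which respect the decompositions, and \emph{Soergel bimodules} are the direct summands of finite sums of shifted Bott--Samelson bimodules. We write $\Hom^\bullet$ for the sum of the morphism spaces of all degrees.

\begin{theorem}[Abe]\label{abe}
\leavevmode
\begin{enumerate}
\item[(1)] \cite[Theorem 1.2]{Abe24} If $\undu=sts\cdots$ and $\undv=tst\cdots$ are the two sides of a braid relation, there is a degree zero morphism $\BS(\undu)\to\BS(\undv)$ sending $1^\otimes$ to $1^\otimes$.
\item[(2)] \cite[Theorems 4.1, 4.3 and 4.6]{Abe21} Let $\kk$ be a field. Up to shift, the indecomposable Soergel bimodules are indexed by $W$, and $B_w$ is the summand containing $1^\otimes$ of $\BS(\undw)$, for $\undw$ a reduced expression of $w$. The split Grothendieck ring is the Hecke algebra, and $\Hom^\bullet(B,B')$ is a free left $R$-module whose graded rank is the standard pairing $(\bar{[B]},[B'])$.
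\end{enumerate}
\end{theorem}

Part (2) is used only in Corollary~\ref{dim}.

\section{The structure algebra of a realization}

\subsection{Demazure operators on functions}

Let $\calF$ be the $Q$-algebra of all functions $W\to Q$. It acts on $B_Q$ by $(zb)_x=z(x)b_x$, and this action commutes with morphisms. Define $\chi\colon R\to\calF$ by $\chi(f)(x)=x(f)$. Then $\chi(f)$ acts on $B$ as right multiplication by $f$. Set
\[(\partial_sz)(x)=\frac{z(x)-z(xs)}{x(\alpha_s)}.\]
We have $\partial_s\chi=\chi\partial_s$. The kernel of $\partial_s$ is the subring $\calF^s$ of functions with $z(xs)=z(x)$ for all $x$. The operator $\partial_s$ is $\calF^s$-linear and takes values in $\calF^s$. Since $\tau_s=\chi(\varpi_s)$ satisfies $\partial_s\tau_s=1$, every $z$ is uniquely of the form $a+a'\tau_s$ with $a,a'\in\calF^s$, and $a'=\partial_sz$. By \eqref{comp},
\begin{equation}\label{act}
z\cdot(m\otimes1)=am\otimes1+a'm\otimes\varpi_s\qquad\text{in }(\theta_sM)_Q.
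\end{equation}

For $\undw=s_1\cdots s_n$ write $\partial_\undw=\partial_{s_1}\cdots\partial_{s_n}$.

\begin{lemma}\label{braid}
If $\undw$ is not reduced, then $\partial_\undw=0$ on $\calF$. If it is reduced, then up to a factor in $\kk^\times$ the operator $\partial_\undw$ depends only on the element expressed by $\undw$.
\end{lemma}
\begin{proof}
As $\partial_s^2=0$, it suffices to compare the two sides $\undu,\undv$ of a braid relation. Define $\Tr_\undw\colon\BS(\undw)\to R$ by $\Tr_\emptyset=\mathrm{id}$ and $\Tr_{\undw s}(m\otimes f)=\Tr_\undw(m\,\partial_sf)$, and extend it $Q$-linearly. By \eqref{act} and induction,
\[\Tr_\undw(z1^\otimes)=(\partial_\undw z)(e).\]
The elements $1\otimes\varpi_{s_1}^{\eps_1}\otimes\dots\otimes\varpi_{s_n}^{\eps_n}$ with $\eps_i\in\{0,1\}$ form a left basis of $\BS(\undw)$. Exactly one of them has the maximal degree $2n$, and $\Tr_\undw$ sends it to $1$. So every left $R$-linear form of degree $-2n$ lies in $\kk\Tr_\undw$.

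Let $\phi$ be the morphism of Theorem~\ref{abe}(1). Then $\Tr_\undv\circ\phi=\lambda\Tr_\undu$ for some $\lambda\in\kk$, and evaluation at $z1^\otimes$ gives $(\partial_\undv z)(e)=\lambda(\partial_\undu z)(e)$. Applying this to the function $y\mapsto x^{-1}(z(xy))$ gives the same identity at $x$. Hence $\partial_\undv=\lambda\partial_\undu$. These operators are nonzero, so $\lambda$ is a unit by symmetry.
\end{proof}

Fix a reduced expression $s_1\cdots s_n$ for each $y\in W$, let $\partial_y$ be the corresponding operator, and put $D_y(z)=(\partial_yz)(e)$. Expanding, we find
\begin{equation}\label{tri}
D_y(z)=\sum_{x\le y}a_{y,x}\,z(x),\qquad a_{y,y}^{-1}=p_y:=(-1)^n\prod_{i=1}^ns_1\cdots s_{i-1}(\alpha_{s_i}),
\end{equation}
where $a_{y,x}\in Q$ is homogeneous of degree $-2\ell(y)$. By triangularity there is a unique $\calP_x\in\calF$ with $D_y(\calP_x)=\delta_{x,y}$ for all $y$. Its values are homogeneous of degree $2\ell(x)$, it vanishes outside $\{y\ge x\}$, and $\calP_x(x)=p_x$.

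\begin{definition}
The \emph{structure algebra} is $Z=\bigoplus_{x\in W}R\calP_x\subset\calF$. We put $Z^s=Z\cap\calF^s$ and $\bar Z=\kk\otimes_RZ$, and denote by $P_x$ the image of $\calP_x$ in $\bar Z$.
\end{definition}

Under the assumptions of \cite{Pat} this is the algebra used there, and the $\calP_x$ agree up to sign \cite[\S2.2]{Pat}. Call $U\subset W$ an \emph{upper set} if $x\in U$ and $y\ge x$ imply $y\in U$. For such a set let $Z_U=\bigoplus_{x\in U}R\calP_x$.

\begin{prop}\label{ring}
\leavevmode
\begin{enumerate}
\item[(1)] $Z$ is a graded ring of $R$-valued functions which contains $\chi(R)$.
\item[(2)] We have $\partial_s\calP_x\in\kk^\times\calP_{xs}$ if $xs<x$, and $\partial_s\calP_x=0$ otherwise. The $\calP_x$ with $xs>x$ form an $R$-basis of $Z^s$, and $Z=Z^s\oplus Z^s\tau_s$.
\item[(3)] For an upper set $U$, the module $Z_U$ is the ideal of elements of $Z$ which vanish outside $U$.
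\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{braid}, $D_y\partial_s$ is a unit multiple of $D_{ys}$ if $ys>y$, and is zero otherwise. This gives the formula for $\partial_s\calP_x$ and the basis of $Z^s$.

A function whose values are homogeneous of one degree lies in $Z$ as soon as $D_y(z)\in R$ for all $y$, because then $D_y(z)=0$ for $\ell(y)$ large. In particular $\chi(R)\subset Z$. The identity
\[\partial_s(zz')=\partial_s(z)z'+z\,\partial_s(z')-\chi(\alpha_s)\,\partial_s(z)\,\partial_s(z')\]
shows that the ring generated by $Z$ is stable under every $\partial_s$. Its elements take values in $R$ at $e$, so every $D_y$ maps it into $R$. It therefore equals $Z$. Since $z(xs)=(z-\chi(\alpha_s)\partial_sz)(x)$, induction on length shows that all values lie in $R$. The decomposition $z=(z-\tau_s\partial_sz)+\tau_s\partial_sz$ completes (2). Finally, by \eqref{tri}, $z$ vanishes outside $U$ if and only if $D_y(z)=0$ for all $y\notin U$.
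\end{proof}

\subsection{The action on Soergel bimodules}

\begin{prop}\label{Zaction}
Every Soergel bimodule $B$ is stable under the action of $Z$ on $B_Q$. We have $\theta_sB=B\otimes_{Z^s}Z$ and $\Hom^\bullet(B,B')=\Hom_Z(B,B')$.
\end{prop}
\begin{proof}
Stability follows from \eqref{act} by induction for Bott--Samelson bimodules, and passes to summands. The map $b\otimes z\mapsto z(b\otimes1)$ identifies $B\otimes_{Z^s}Z=B\otimes1\oplus B\otimes\tau_s$ with $\theta_sB=B\otimes1\oplus B\otimes\varpi_s$.

Morphisms are $Z$-linear. Conversely, a $Z$-linear map is a finite sum of homogeneous ones, and these are bimodule maps. They respect the decompositions because, by triangularity, every function on a finite subset of $W$ is the restriction of a $Q$-linear combination of the $\calP_x$.
\end{proof}

\section{The Hom formula}

\subsection{The support filtration}

Let $B^x=\{b_x\mid b\in B\}$, and let $\Gamma_UB$ be the set of $b\in B$ with $b_x=0$ for all $x\notin U$. Define polynomials $h_{x,\undw}\in\mathbb Z[q]$ by
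\begin{equation}\label{rec}
h_{x,\emptyset}=\delta_{x,e},\qquad h_{x,\undw s}=h_{\pi_s^0(x),\undw}+q\,h_{\pi_s^1(x),\undw}.
\end{equation}
The next statement is close to \cite[Satz 6.6]{Soe} and \cite[Proposition 3.19]{Abe21}. We prove it directly in the form we need.

\begin{prop}\label{filt}
Let $B=\BS(\undw)$.
\begin{enumerate}
\item[(1)] The left $R$-module $B^x$ is graded free of rank $h_{x,\undw}$.
\item[(2)] For every upper set $U$ we have $\Gamma_UB=Z_UB$.
\item[(3)] If $x$ is minimal in an upper set $U$, then $b\mapsto b_x$ identifies $\Gamma_UB/\Gamma_{U\setminus\{x\}}B$ with $p_xB^x$. In particular $B$ has graded rank $\sum_xq^{\ell(x)}h_{x,\undw}$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (3) follows from (1) and (2), since $Z_U=R\calP_x\oplus Z_{U\setminus\{x\}}$. The inclusion $Z_UB\subset\Gamma_UB$ is clear. We prove the rest by induction, the case $B=R$ being immediate. Let $B=\theta_sM$ and assume the proposition for $M=\BS(\undv)$.

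List the elements with $xs>x$ as $x_1,x_2,\dots$ in order of length, and put $U_i=\{x_j,x_js\mid j\ge i\}$. The sets $U_i$ and $U_i\setminus\{x_i\}$ are upper sets, because $\pi_s^0$ preserves the order. As $U_is=U_i$, the decomposition $Z=Z^s\oplus Z^s\tau_s$ gives
\begin{equation}\label{ideal}
Z_{U_i}=\sum_{j\ge i}\calP_{x_j}Z,\qquad\text{with }\calP_{x_j}\in Z^s.
\end{equation}
Fix $i$ and write $x=x_i$.

By \eqref{comp}, both $B^x$ and $B^{xs}$ are isomorphic to $M'=\{(m_x,m_{xs})\mid m\in M\}$. By \eqref{ideal} we have $\Gamma_{U_i}M=\calP_xM+\Gamma_{U_{i+1}}M$. Since $\calP_x(xs)=\calP_x(x)=p_x$, it follows that $\Gamma_{U_i}M/\Gamma_{U_{i+1}}M\cong p_xM'$. By (3) for $M$, this quotient is free of rank $q^{\ell(x)}(h_{x,\undv}+q\,h_{xs,\undv})$. This proves (1).

As $\tau_s(y)\ne\tau_s(ys)$ for all $y$, formula \eqref{comp} shows that
\[\Gamma_{U_i}B=\Gamma_{U_i}M\otimes1\oplus\Gamma_{U_i}M\otimes\tau_s.\]
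Together with \eqref{ideal}, this proves (2) for the sets $U_i$.

Next let $U=U_i\setminus\{x\}$ and $b\in\Gamma_UB$. We know that $b\in\calP_xB+Z_{U_{i+1}}B$, so we may assume $b=\calP_xb'$. Then $b'_x=0$. Write $b'=m\otimes1+m'\otimes\eta$, where $\eta=\tau_s-x(\varpi_s)\in Z$ vanishes at $x$. The condition $b'_x=0$ says that $m_x=m_{xs}=0$. Hence $\calP_x(m\otimes1)\in\Gamma_{U_{i+1}}B=Z_{U_{i+1}}B$. Also $\calP_x\eta\in Z_U$, so $b\in Z_UB$.

Thus (2) holds for every final segment of the sequence $x_1,x_1s,x_2,x_2s,\dots$. Now let $U$ be any upper set and $0\ne b\in\Gamma_UB$. Let $y$ be the first term of the sequence with $b_y\ne0$; then $y\in U$. By what we have proved, there is $b'\in B$ such that $b-\calP_yb'$ is supported on terms after $y$. This difference still lies in $\Gamma_UB$. Since $B$ has finite support, iteration shows that $b\in Z_UB$.
\end{proof}

\subsection{Translation functors and base change}

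\begin{proof}[Proof of Theorem~\ref{A}]
For any $R$-module $L$ consider
\[\Theta_{B,B'}\colon L\otimes_R\Hom_Z(B,B')\to\Hom_Z(B,L\otimes_RB').\]
By Proposition~\ref{Zaction}, the case $L=A$ is the map in the theorem. To show that $\Theta_{B,B'}$ is bijective, we may assume that $B$ and $B'$ are Bott--Samelson bimodules.

The $Z^s$-bilinear form $(z,z')\mapsto\partial_s(zz')$ has determinant $-1$ in the basis $1,\tau_s$. Hence $\Hom_{Z^s}(Z,M)\cong M\otimes_{Z^s}Z$ naturally in $M$. Writing $\theta_s=-\otimes_{Z^s}Z$ for arbitrary $Z$-modules, we obtain natural $R$-linear isomorphisms
\[\Hom_Z(\theta_sM,M')\cong\Hom_{Z^s}(M,M')\cong\Hom_Z(M,\theta_sM').\]
As $\theta_s$ commutes with $L\otimes_R-$, they identify $\Theta_{B,\theta_sB'}$ with $\Theta_{\theta_sB,B'}$. So we may assume $B'=R$.

The ring $Z$ acts on $R$ and on $L\otimes_RR$ through evaluation at $e$, whose kernel is $Z_{W\setminus\{e\}}$. By Proposition~\ref{filt}, the module $B/Z_{W\setminus\{e\}}B=B^e$ is free of finite rank. Hence $\Theta_{B,R}$ is the isomorphism $L\otimes_R\Hom_R(B^e,R)\to\Hom_R(B^e,L)$.
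\end{proof}

The remaining assertions of the two main theorems of \cite{Pat} on graded dimensions and on the cohomology submodule also extend.

\begin{cor}\label{dim}
Let $V$ be any realization over a field. The graded dimension of $\Hom_{\bar Z}(\bar B,\bar B')$ is $(\bar{[B]},[B'])$, and each $\bar{B_w}$ is an indecomposable graded $\bar Z$-module. The submodule $Z1^\otimes\subset B_w$ is a free left $R$-module with basis $\{\calP_x1^\otimes\}_{x\le w}$.
\end{cor}
\begin{proof}
The first claim follows from Theorems~\ref{A} and \ref{abe}(2). The degree zero endomorphism ring of $\bar{B_w}$ is a nonzero quotient of that of $B_w$, so it is local. By \eqref{comp}, $(1^\otimes)_x\ne0$ exactly when $x\le w$. So the annihilator of $1^\otimes$ is $Z_{\{x\not\le w\}}$.
\end{proof}

\section{The center of the category of Soergel modules}

\subsection{Freeness in low degrees}

Let $\undc$ be a word in which each element of $S$ occurs exactly once. We read \eqref{rec} as a walk on $W$ and use a monotone coupling, as in the theory of Markov chains.

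\begin{lemma}\label{coupling}
For all $x\in W$ and $N\ge0$ we have $q^{\ell(x)}h_{x,\undc^N}\equiv q^{\ell(x)}h_{e,\undc^N}\pmod{q^{N+1}}$.
\end{lemma}
\begin{proof}
Let $r=|S|$ and $n=rN$. Write $\undc^N=t_n\cdots t_1$ and extend the sequence by $t_{i+r}=t_i$. To $\eps\in\{0,1\}^n$ attach the walk $x_0=x$, $x_i=\pi_{t_i}^{\eps_i}(x_{i-1})$. By \eqref{rec}, $h_{x,\undc^N}$ is the sum of $q^{|\eps|}$ over the $\eps$ with $x_n=e$, where $|\eps|=\sum_i\eps_i$. It suffices to show that, if $\ell(x)+|\eps|\le N$, the walks starting at $x$ and at $e$ have the same endpoint.

Put $m_i=r(\ell(x)+\eps_1+\dots+\eps_i)$. The integer $m_i-i$ is nonnegative for $i=0$, is nonpositive for $i=n$, and drops by at most one at each step. Let $j$ be the first index with $m_j=j$. We claim that for $i\le j$ the element $x_i$ is the product of a subword of $t_{m_i}\cdots t_{i+1}$.

This holds for $i=0$, as the word then consists of $\ell(x)$ copies of $\undc$. Let $0<i\le j$ and $m=m_{i-1}\ge i$. By induction $x_{i-1}$ is the product of a subword of $t_m\cdots t_i$. Hence so is $x_{i-1}t_i$, and therefore $x_i$. If $\eps_i=0$, then $x_it_i>x_i$, so a reduced subword for $x_i$ does not use the last letter. If $\eps_i=1$, then $t_m\cdots t_i=t_{m+r}\cdots t_{i+r}$ is a subword of $t_{m_i}\cdots t_{i+1}$. This proves the claim.

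It follows that $x_j=e$. The maps $\pi_s^0,\pi_s^1$ preserve the order, so the walk starting at $e$ is also at $e$ at time $j$. The two walks agree from then on.
\end{proof}

Let $F_N=\bar{\BS(\undc^N)}$, and let $\bar Z_+$ be the positive degree part of $\bar Z$.

\begin{theorem}\label{free}
The graded $\kk$-module $G=F_N/\bar Z_+F_N$ is free. Any graded splitting $G\to F_N$ induces a surjection $\bar Z\otimes_\kk G\to F_N$ which is bijective in degrees at most $2N$. In particular, there is a degree zero $\bar Z$-linear map
\[\rho_N\colon F_N\to\bar Z/\bar Z^{>2N}\qquad\text{with}\quad\rho_N(1^\otimes)=1.\]
\end{theorem}
\begin{proof}
By Proposition~\ref{filt}, $G=\kk\otimes_R\BS(\undc^N)^e$ is free of graded rank $h_{e,\undc^N}$. The map is surjective by the graded Nakayama lemma. Its source and target are free over $\kk$, of graded ranks $\sum_xq^{\ell(x)}h_{e,\undc^N}$ and $\sum_xq^{\ell(x)}h_{x,\undc^N}$. These agree modulo $q^{N+1}$ by Lemma~\ref{coupling}, which gives bijectivity in degrees at most $2N$.

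The degree zero part $G^0$ is spanned by $1^\otimes$. We obtain $\rho_N$ by truncating above degree $2N$ and projecting onto the summand $\bar Z\otimes G^0$.
\end{proof}

\subsection{The converse of the Hom formula}

The morphisms in the category of Soergel modules are the elements of $\kk\otimes_R\Hom^\bullet(B,B')$, which by Theorem~\ref{A} are the $\bar Z$-linear maps. An element of degree $m$ of the \emph{graded center} is a family of degree $m$ endomorphisms, one for each object, which commutes with all morphisms.

\begin{proof}[Proof of Theorem~\ref{B}]
The ring $\bar Z$ maps to the graded center. This map is injective, since $\rho_N(z1^\otimes)=z$ for $\deg z\le2N$.

Let $\gamma$ be central of degree $m$, and put $z_N=\rho_N(\gamma(1^\otimes))\in\bar Z^m$ for $2N\ge m$. Let $b$ be an element of a Soergel module $M$. For large $N$ we have $\bar Z^{>2N}b=0$, so $u\mapsto\rho_N(u)b$ is a morphism $F_N\to M$. It sends $1^\otimes$ to $b$ and commutes with $\gamma$, whence
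\[\gamma(b)=z_Nb\qquad\text{for all large }N.\]
Taking $b=1^\otimes\in F_{N'}$ and applying $\rho_{N'}$ gives $z_{N'}=z_N$ for all large $N$. So $z_N$ does not depend on $N$, and $\gamma$ is multiplication by this element.

Now let $\kk$ be a field, and let $2d\le2N$ be the least degree in which $Z'$ and $\bar Z$ differ. Choose a nonzero linear form $\psi$ on $\bar Z^{2d}$ which vanishes on $(Z')^{2d}$, and extend it by zero in the other degrees. By minimality, the ideal $Z'_+\bar Z$ equals $(Z')^{2d}$ in degree $2d$. Hence $\psi\rho_N\colon F_N\to\kk$ is $Z'$-linear. It is not $\bar Z$-linear, since it does not vanish on $\bar Z^{2d}1^\otimes$.
\end{proof}

\section{The polynomial ring and Soergel's question}

From now on $\kk$ is a field. The \emph{characteristic map} $\bar\chi\colon R\to\bar Z$ is the ring homomorphism induced by $\chi$. It gives the right action of $R$ on Soergel modules, and
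\[\bar\chi(f)=\sum_{\ell(x)=d}\partial_x(f)P_x\qquad\text{for }f\in R^{2d}.\]
So it is surjective in degree $2d$ if and only if the forms $\partial_x\colon R^{2d}\to\kk$ with $\ell(x)=d$ are linearly independent. For $d=1$ these forms are the simple coroots.

The operators $\partial_s$ descend to $\bar Z$ and commute with $\bar\chi$. Thus the image and the kernel of $\bar\chi$ are stable under them. The kernel is an ideal, so it is also stable under $s=1-\alpha_s\partial_s$. This point of view goes back to Demazure \cite{Dem} and to Kac and Peterson \cite{KP}.

\begin{remark}
Suppose that $S=\{s,t,u\}$, that no two generators commute, and that all off-diagonal Cartan entries equal $a$. For $\lambda,\mu\in V$ we have
\[(\partial_s\partial_t-\partial_t\partial_s)(\lambda\mu)=a\bigl(\alpha_s^\vee(\lambda)\alpha_s^\vee(\mu)-\alpha_t^\vee(\lambda)\alpha_t^\vee(\mu)\bigr).\]
The cyclic sum of these expressions vanishes, so $\bar\chi$ is not surjective in degree $4$. By Theorem~\ref{B}, the formula \eqref{naive} fails for $B=\BS(stustu)$ and $B'=R$. For the universal Coxeter group, this is the dual of the example checked by computer in \cite[\S5.2]{Pat}.
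\end{remark}

The restriction of $c=\sum f_i\otimes f_i'\in R\otimes R$ to $\Gr(x)=\{(v,x^{-1}v)\}$ is the polynomial $c(x)=\sum f_i\,x(f_i')$. Condition (3) of Theorem~\ref{C} therefore reads:
\begin{equation}\label{S}\tag{S}
\text{for each $y$ there is $c_y\in R\otimes R$ with $c_y(y)=p_y$ and $c_y(x)=0$ for all $x<y$.}
\end{equation}
We may take $c_y$ homogeneous of degree $2\ell(y)$. Condition \eqref{S} passes to standard parabolic subgroups, with the same $V$. None of the conditions in Theorem~\ref{C} changes when $(\alpha_s,\alpha_s^\vee)$ is \emph{rescaled} to $(\lambda\alpha_s,\lambda^{-1}\alpha_s^\vee)$ with $\lambda\in\kk^\times$.

\subsection{The surjective cases}

\begin{lemma}\label{finite}
If $W$ is finite with longest element $w_0$ and $1\in\partial_{w_0}(R)$, then $\bar\chi$ is surjective.
\end{lemma}
\begin{proof}
The image contains $P_{w_0}$ and is stable under the $\partial_s$. Apply Proposition~\ref{ring}(2).
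\end{proof}

\begin{remark}\label{char0}
The hypothesis holds whenever $|W|\neq0$ in $\kk$. Indeed, $w_0$ has reduced expressions ending, or starting, with any $s\in S$. In \eqref{tri} this gives $a_{w_0,xs}=-a_{w_0,x}$ and $a_{w_0,sx}=s(a_{w_0,x})$. Hence $s(p_{w_0})=-p_{w_0}$ and $\partial_{w_0}(p_{w_0})=\pm|W|$.
\end{remark}

\begin{lemma}\label{dihedral}
If $W=\langle s,t\rangle$ is infinite dihedral and acts faithfully, and $\alpha_s^\vee,\alpha_t^\vee$ are linearly independent, then $\bar\chi$ is surjective.
\end{lemma}
\begin{proof}
Choose $\lambda,\mu\in V$ dual to $\alpha_s^\vee,\alpha_t^\vee$. They span $V$ together with $V^W$, so one of them has an infinite orbit. Say it is $\lambda$, which is fixed by $t$. Let $u_0=e$, and for $n\ge1$ let $u_n=\cdots sts$ have length $n$ and first letter $s_n$. We have $u_n(\lambda)\ne u_{n-1}(\lambda)$. Otherwise the stabilizer of $\lambda$ would contain two distinct reflections and have finite index. Hence $\alpha_{s_n}^\vee(u_{n-1}\lambda)\ne0$.

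Expand $\partial_{u_n}(\lambda\cdot\lambda^{n-1})$ by the Leibniz rule. The term in which all $n$ operators act on $\lambda^{n-1}$ vanishes by degree. In each other term, one operator is omitted from those acting on $\lambda^{n-1}$. Unless it is the leftmost one, the term vanishes, because $\partial_s^2=\partial_t^2=0$ and $\partial_t(\lambda^{n-1})=0$. Thus
\[\partial_{u_n}(\lambda^n)=\alpha_{s_n}^\vee(u_{n-1}\lambda)\,\partial_{u_{n-1}}(\lambda^{n-1}),\]
which is nonzero by induction. As $\lambda^n$ is fixed by $t$, its image $\bar\chi(\lambda^n)$ is a nonzero multiple of $P_{u_n}$. Applying $\partial_s$ gives the remaining basis elements.
\end{proof}

Let $W$ be of type $\tilde A_{n-1}$ with $n\ge3$, and let $\zeta$ be as in Theorem~\ref{C}. Let $V_\zeta$ have basis $\xi_1,\dots,\xi_n$, and define $\xi_i$ for all $i\in\mathbb Z$ by $\xi_{i+n}=\zeta\xi_i$. Let $s_i$ exchange $\xi_i$ and $\xi_{i+1}$ and fix the other basis vectors, with $\alpha_i=\xi_i-\xi_{i+1}$ for $1\le i\le n$. This is a form of the realization of \cite{Eli}. The translations of $W$ act by
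\begin{equation}\label{transl}
\xi_i\mapsto\zeta^{m_i}\xi_i,\qquad (m_i)\in\mathbb Z^n,\quad\textstyle\sum_im_i=0.
\end{equation}
The Cartan matrix of $V_\zeta$ has determinant $(1-\zeta)(1-\zeta^{-1})$, and that of $V$ can be rescaled to it. If $\zeta\ne1$, it follows that $V\cong V_\zeta\oplus V^W$.

\begin{lemma}\label{affA}
If $\zeta$ is not a root of unity, then $\bar\chi$ is surjective.
\end{lemma}
\begin{proof}
Let $\mathfrak a$ be the kernel of $\bar\chi$ on $\kk[\xi_1,\dots,\xi_n]$. By \eqref{transl}, distinct monomials of the same degree are eigenvectors for distinct characters of the translation lattice. As $\mathfrak a$ is homogeneous and $W$-stable, it is spanned by monomials.

Suppose that $\mathfrak a$ contains a monomial $f$ which is not divisible by $\xi_1\cdots\xi_n$, and take it of least degree. Since $f\ne1$, there is an $i$ such that $\xi_i$ divides $f$ and $\xi_{i+1}$ does not. The monomial $f/\xi_i$ occurs in $\partial_{s_i}f\in\mathfrak a$ with coefficient $1$. So it lies in $\mathfrak a$, a contradiction.

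Hence $\mathfrak a\subset(\xi_1\cdots\xi_n)$, and the Hilbert series of the image of $\bar\chi$ is coefficientwise at least $(1-q^n)/(1-q)^n$. By Bott's formula \cite[\S8.9]{Hum} this series is $\sum_xq^{\ell(x)}$, the Hilbert series of $\bar Z$.
\end{proof}

\subsection{Groups of exponential growth}

Write $W_{\le r}$ for the set of elements of length at most $r$. We say that $y$ is \emph{$r$-large} if $y>x$ for all $x\in W_{\le r}$.

\begin{lemma}\label{large}
Suppose that $W$ has exponential growth and that no proper standard parabolic subgroup does. Then there is an integer $C\ge1$ with the following property. For every $r\ge1$ there is a set $A\subset W_{\le Cr}$ with $|A|\ge2^r$ such that $b^{-1}a$ is $r$-large for all distinct $a,b\in A$.
\end{lemma}
\begin{proof}
Since $|W_{\le n}|$ is submultiplicative, there is $\beta>1$ with $|W_{\le n}|\ge\beta^n$ for all $n$. By hypothesis,
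\[\kappa=\sum_{I\subsetneq S}\ \sum_{x\in W_I}\beta^{-\ell(x)/4}\]
is finite. Choose $C$ with $\beta^{C/2}\ge2\kappa^2$.

Cut a reduced word for $y$, from left to right, into shortest possible blocks containing all of $S$, followed by a remainder which does not contain all of $S$. If there are at least $r$ blocks, then $y$ is $r$-large. Each block is a word in a proper subset of $S$ followed by one letter. So an element which is not $r$-large is a length-additive product of $2r$ elements of proper standard parabolic subgroups, some possibly trivial. The sum of $\beta^{-\ell(y)/4}$ over such $y$ is at most $\kappa^{2r}$. Hence the set $\mathcal E$ of elements of $W_{\le2Cr}$ which are not $r$-large satisfies
\[|\mathcal E|\le\beta^{Cr/2}\kappa^{2r}\le2^{-r}|W_{\le Cr}|.\]
It contains $e$ and is closed under inversion. If $A\subset W_{\le Cr}$ is maximal with the stated property on pairs, then $W_{\le Cr}\subset A\mathcal E$. Thus $|A|\ge2^r$.
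\end{proof}

\begin{prop}\label{growth}
If \eqref{S} holds, every irreducible component of $W$ is finite or affine.
\end{prop}
\begin{proof}
By \cite{dlH}, an irreducible Coxeter group which is neither finite nor affine contains a non-abelian free group, so it has exponential growth. Passing to a minimal standard parabolic subgroup of exponential growth, we may assume that Lemma~\ref{large} applies. We will construct too many linearly independent functions of small degree.

Let $\Lambda_d\subset\calF$ be the $Q$-span of the $\chi(f)$ with $\deg f\le2d$. Then $\Lambda_d\Lambda_{d'}\subset\Lambda_{d+d'}$ and $\dim_Q\Lambda_d\le(d+1)^{\dim V}$. For $g,g',y\in W$, the function
\begin{equation}\label{sep}
x\longmapsto g\bigl(c_y(g^{-1}xg'^{-1})\bigr)
\end{equation}
lies in $\Lambda_{\ell(y)}$ and is nonzero at $gyg'$. If $y$ is $r$-large, it vanishes on $gW_{\le r}g'$.

Fix an integer $m>(4C)^{\dim V}$ and put $r_j=m(4C)^j$ for $j\ge1$. Choose sets $A_j\subset W_{\le Cr_j}$ as in Lemma~\ref{large}, with $|A_j|=m$. Every element of $A_{j-1}\cdots A_1$ has length at most $C(r_1+\dots+r_{j-1})\le r_j/2$.

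Fix $n$ and a tuple $\mathbf a=(a_n,\dots,a_1)\in A_n\times\dots\times A_1$. For each $j$ and each $b\in A_j\setminus\{a_j\}$, take the function \eqref{sep} with
\[g=a_n\cdots a_{j+1}b,\qquad y=b^{-1}a_j,\qquad g'=a_{j-1}\cdots a_1.\]
Let $f_{\mathbf a}$ be the product of these functions. It is nonzero at $a_n\cdots a_1$, and it lies in $\Lambda_d$ for $d=m^2(4C)^{n+1}$, because $m\sum_{j\le n}2Cr_j\le d$.

Let $\mathbf a'\ne\mathbf a$ be another tuple, and let $j$ be the largest index at which they differ. For $b=a'_j$ we have $a'_n\cdots a'_1\in gW_{\le r_j}g'$, so $f_{\mathbf a}$ vanishes at $a'_n\cdots a'_1$. The $m^n$ functions $f_{\mathbf a}$ are therefore linearly independent, and
\[m^n\le\bigl(m^2(4C)^{n+1}+1\bigr)^{\dim V}.\]
This is false for large $n$.
\end{proof}

\subsection{Affine groups}

Call $v\in V^*$ \emph{regular} if no root vanishes on it.

\begin{lemma}\label{stab}
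If \eqref{S} holds, then the kernel of the action of $W$ on $V$ is finite, and so is the stabilizer of every regular $v\in V^*$.
\end{lemma}
\begin{proof}
By Higman's lemma \cite{Hig}, among infinitely many words in a finite alphabet one is a subword of another. So every infinite subset of $W$ contains a pair $x<y$. If both act trivially, then $0=c_y(x)=c_y(y)=p_y$. If both fix $v$, then $0=c_y(x)(v)=c_y(y)(v)=p_y(v)$, so $v$ is not regular.
\end{proof}

\begin{prop}\label{affine}
Suppose that $W$ is irreducible affine and that \eqref{S} holds. Then $W$ is of kind (b) or (c) in Theorem~\ref{C}. If its Cartan matrix is singular, then $W$ is infinite dihedral and $\kk$ has characteristic zero.
\end{prop}
\begin{proof}
Nontrivial normal subgroups of the infinite dihedral group are infinite, so in this case the action is faithful by Lemma~\ref{stab}. In type $\tilde A_{n-1}$ with $n\ge3$ and $\zeta\ne1$, the same lemma and \eqref{transl} show that $\zeta$ is not a root of unity, and the Cartan matrix is invertible. The following cases remain:
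\begin{itemize}
\item $W$ is infinite dihedral and the Cartan matrix is singular, that is, $XY=4$;
\item $W$ has type $\tilde A_{n-1}$ with $n\ge3$, and $\zeta=1$;
\item the Coxeter graph is a tree with at least three vertices and labels in $\{3,4,6\}$.
\end{itemize}
In each of them, the product $XY$ along every edge lies in the prime field. Rescaling one vertex at a time, we can arrange that all Cartan entries lie in the prime field. In characteristic zero we can arrange that the Cartan matrix is the generalized Cartan matrix of an untwisted affine Lie algebra with Weyl group $W$.

In characteristic $p$, the $\mathbb F_p$-span of the identity and of the endomorphisms $v\mapsto\alpha_s^\vee(v)\alpha_t$ is then a finite ring containing the image of $W$. This contradicts Lemma~\ref{stab}.

So the characteristic is zero, and it remains to exclude $|S|\ge3$. Let $E$ be the $\mathbb Q$-vector space on the symbols $\alpha_s^\vee$, with its $W$-equivariant map to $V^*$. By \cite[Chapter 6]{Kac}, there is a $W$-fixed line $\mathbb QK\subset E$ on which the roots vanish, and the translation lattice $L\cong\mathbb Z^{|S|-1}$, which has finite index in $W$, acts trivially on $E/\mathbb QK$. The roots thus define finitely many linear forms on $E$, all nonzero. Choose $v\in E$ outside their kernels, so that its image in $V^*$ is regular. The map $g\mapsto gv-v$ is a homomorphism $L\to\mathbb QK$. If $|S|\ge3$, its kernel is infinite, contradicting Lemma~\ref{stab}.
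\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{C}]
The equivalence of (1) and (2) follows from Theorems~\ref{A} and \ref{B}, with $Z'=\bar\chi(R)$.

(2)$\Rightarrow$(3). By the graded Nakayama lemma, the map $R\otimes R\to Z$ given by $f\otimes f'\mapsto f\chi(f')$ is surjective. Take for $c_y$ a preimage of $\calP_y$.

(3)$\Rightarrow$(4). Let $W_J$ be a finite standard parabolic subgroup and write $c_{w_J}=\sum f_i\otimes f'_i$ with homogeneous factors. By \eqref{tri}, $\sum f_i\,\partial_{w_J}(f'_i)=1$. For degree reasons only the terms with $f_i\in\kk$ contribute, so $1\in\partial_{w_J}(R)$. This gives (a). By Lemma~\ref{finite} it also shows that the coroots of all the finite components, taken together, are linearly independent. The infinite components are of kind (b) or (c) by Propositions~\ref{growth} and \ref{affine}.

Suppose now that $\sum_sb_s\alpha_s^\vee=0$ is a nontrivial relation. For each component $I$, the form $\gamma_I=\sum_{s\in I}b_s\alpha_s^\vee$ vanishes on the roots of $I$, since the coroots of the other components do. So $b_s=0$ on every component with invertible Cartan matrix. The relation cannot involve only finite components. By Proposition~\ref{affine}, the characteristic is therefore zero. For a finite component $I$, the form $\gamma_I$ is $W_I$-invariant, while averaging over $W_I$ kills each of its coroots. So $\gamma_I=0$, and $b_s=0$ on $I$.

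The relation thus involves only infinite dihedral components $I=\{s_I,t_I\}$ with $XY=4$, which we rescale so that $X=Y=2$. It then has the form
\[\sum_Ib_I(\alpha_{s_I}^\vee+\alpha_{t_I}^\vee)=0,\qquad b_I\ne0.\]
Replace $W$ by the product of these components, and put $v=\sum_Ib_I\alpha_{s_I}^\vee$. The roots of $W_I$ take the values $\pm2b_I$ on $v$, so $v$ is regular. We have
\[s_It_I(\alpha_{s_I}^\vee)=\alpha_{s_I}^\vee+2(\alpha_{s_I}^\vee+\alpha_{t_I}^\vee).\]
Hence the element $\prod_Is_It_I$, which has infinite order, fixes $v$. This contradicts Lemma~\ref{stab}.

(4)$\Rightarrow$(2). For a component $I$ let $V_I=\bigcap_{t\notin I}\ker\alpha_t^\vee$. This subspace contains the roots of $I$, and $V=V_I+V^{W_I}$ because the coroots are independent. The characteristic map of $W_I$ kills $V^{W_I}$, and it is surjective by Lemmas~\ref{finite}, \ref{dihedral} and \ref{affA}. So for $x\in W_I$ there is $f_x\in\Sym(V_I)$ of degree $2\ell(x)$ such that $\partial_yf_x=\delta_{x,y}$ for all $y\in W_I$ with $\ell(y)=\ell(x)$.

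The ring $\Sym(V_I)$ is stable under $\partial_s$ for $s\in I$, and is fixed by the other simple reflections. Let $x=x_1\cdots x_r$ and $y=y_1\cdots y_r$ be elements of the same length, decomposed along the components. Then $\partial_y(f_{x_1}\cdots f_{x_r})$ is a unit multiple of $\prod_i\partial_{y_i}f_{x_i}=\delta_{x,y}$. Hence $P_x\in\bar\chi(R)$ for every $x$.
\end{proof}

\begin{remark}
Under the conditions of Theorem~\ref{C}, every $\bar{B_w}$ is indecomposable as a graded $R$-module, by Corollary~\ref{dim}. We do not know whether this weaker property can hold for other realizations. It fails in the example of type $\tilde A_2$ in \cite[\S5.1]{Pat}.
\end{remark}

\begin{thebibliography}{Hum90}

\bibitem[Abe21]{Abe21} N.~Abe. A bimodule description of the Hecke category. \emph{Compos. Math.}, 157(10):2133--2159, 2021.

\bibitem[Abe24]{Abe24} N.~Abe. A homomorphism between Bott--Samelson bimodules. \emph{Nagoya Math. J.}, 256:761--784, 2024. arXiv:2012.09414.

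\bibitem[AR15]{AR} P.~N. Achar and L.~Rider. Parity sheaves on the affine Grassmannian and the Mirkovi\'c--Vilonen conjecture. \emph{Acta Math.}, 215(2):183--216, 2015.

\bibitem[BB05]{BB} A.~Bj\"orner and F.~Brenti. \emph{Combinatorics of Coxeter groups}. Springer, New York, 2005.

\bibitem[Dem73]{Dem} M.~Demazure. Invariants sym\'etriques entiers des groupes de Weyl et torsion. \emph{Invent. Math.}, 21:287--301, 1973.

\bibitem[dlH87]{dlH} P.~de la Harpe. Groupes de Coxeter infinis non affines. \emph{Exposition. Math.}, 5:91--96, 1987.

\bibitem[Dye]{Dye} M.~J. Dyer. Modules for the dual nil Hecke ring. Manuscript, \url{https://www3.nd.edu/~dyer/papers/nilhecke.pdf}.

\bibitem[Eli17]{Eli} B.~Elias. Quantum Satake in type $A$. Part I. \emph{J. Comb. Algebra}, 1(1):63--125, 2017.

\bibitem[ET26]{ET} B.~Elias and K.~P. Thomas. Quantum Satake in type $A$: the general and generic case, 2026. arXiv:2609.23253.

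\bibitem[Gin91]{Gin} V.~Ginzburg. Perverse sheaves and $\mathbb C^*$-actions. \emph{J. Amer. Math. Soc.}, 4(3):483--490, 1991.

\bibitem[Hig52]{Hig} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc. (3)}, 2:326--336, 1952.

\bibitem[Hum90]{Hum} J.~E. Humphreys. \emph{Reflection groups and Coxeter groups}. Cambridge University Press, 1990.

\bibitem[Kac90]{Kac} V.~G. Kac. \emph{Infinite-dimensional Lie algebras}. Cambridge University Press, third edition, 1990.

\bibitem[KK86]{KK} B.~Kostant and S.~Kumar. The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$. \emph{Adv. in Math.}, 62(3):187--237, 1986.

\bibitem[KP85]{KP} V.~G. Kac and D.~H. Peterson. Generalized invariants of groups generated by reflections. In \emph{Geometry today (Rome, 1984)}, Progr. Math. 60, pages 231--249. Birkh\"auser, 1985.

\bibitem[Pat25]{Pat} L.~Patimo. A Hom formula for Soergel modules, 2025. arXiv:2504.06161.

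\bibitem[Ric19]{Ric} S.~Riche. La th\'eorie de Hodge des bimodules de Soergel. S\'eminaire Bourbaki, Exp. No. 1139. \emph{Ast\'erisque}, 414:125--166, 2019.

\bibitem[Soe07]{Soe} W.~Soergel. Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen. \emph{J. Inst. Math. Jussieu}, 6(3):501--525, 2007.

\end{thebibliography}
\end{document}
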